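# Computational limits of inference for multivariate maxima and peaks over thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract** In high dimensions, inference from threshold exceedances is widely believed to be easier than inference from componentwise maxima, and possibly more efficient. This paper proves precise forms of both statements for Hüsler–Reiss (Brown–Resnick) models, under standard complexity assumptions. The main result is that maxima can hold information which no feasible method extracts. For every $\varepsilon>0$ we construct pairs of $d$-dimensional models which the likelihood ratio test separates using a single yearly maximum. If the learning with errors problem is hard, no polynomial time procedure separates them using $d^{1-\varepsilon}$ yearly maxima. Censored exceedances from about $2\log d$ years separate the same models in polynomial time. For exceedances such a gap never occurs, and for maxima the exponent cannot exceed 2. We also show that the log-likelihood of the planar Brown–Resnick process with variogram $\|h\|^\alpha$, $3/2\le\alpha<2$, is NP-hard to approximate within any polynomial error. For the original Brown–Resnick process on the line it can be approximated in polynomial time.

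**Keywords** Extreme values, multivariate generalized Pareto distribution, max-stable likelihood, Brown–Resnick process, computational complexity

## 1 Introduction

Extreme value statistics has two classical ways of reducing a long record to its extreme part. One keeps the largest value in each block of time, say each year. The other, peaks over thresholds (PoT), keeps the values which exceed a high level (Davison and Smith, 1990). The first leads to generalized extreme value (GEV) distributions and the second to generalized Pareto (GP) distributions. In one dimension both likelihoods are explicit, and computation plays no part in the choice.

The situation is different when an extreme episode, say a storm, is recorded at hundreds of sites. A PoT analysis sees the storms one at a time. A vector of yearly maxima is assembled from several storms and does not say which storm produced which component. Its density is therefore a sum over all partitions of the sites.

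Rootzén, Segers and Wadsworth (2018) name the lack of tractable GEV densities as a reason for developing multivariate GP models. They suggest that GP inference will often be simpler and possibly more efficient too. However, a long formula does not prove that a problem is hard. For the logistic model the sum collapses to a short recursion (Shi, 1995). Further, a difficult sum might be easy for the data the model actually produces, and a good statistical procedure need not evaluate it at all.

The aim of this paper is to decide whether the obstacle is real. We work with the Hüsler–Reiss models, which are the finite-dimensional distributions of Brown–Resnick processes and are among the most widely used models for spatial extremes. The program is

1. to show that with exceedances, censored or not, optimal tests can be approximated in polynomial time;
2. to show that the likelihood of maxima is NP-hard to approximate, already for a standard model in the plane; and
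3. to show that with maxima drawn from the model itself, every polynomial time procedure may need nearly $d$ times as many observations as the likelihood ratio test.

Part 1 follows rather directly from known algorithms. Part 3, Theorem 5 below, is the main result. It places no restriction on the form of the procedure, and it rests on the learning with errors assumption of Regev (2009).

Much work has gone into avoiding the partition sum. Composite likelihoods were developed by Padoan et al. (2010) and Huser and Davison (2013), and Castruccio et al. (2016) explored the limits of direct evaluation. The partition can be recorded (Stephenson and Tawn, 2005) or simulated by Markov chain methods (Dombry et al., 2013; Huser et al., 2019). More recent proposals use Vecchia approximations (Huser et al., 2024) and neural networks (Lenzi et al., 2023). For PoT likelihoods see Wadsworth and Tawn (2014) and de Fondeville and Davison (2018), and for numerical comparisons of efficiency see Huser et al. (2016).

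We know of no earlier computational lower bound for these inference problems. The closest work is by Wang and Stoev (2011). They connect conditioning in max-linear models with the NP-hard set covering problem, but show that the instances which arise are almost surely easy. Janßen et al. (2023) prove NP-completeness of a different problem, the realizability of tail dependence matrices. Outside extremes, gaps between optimal and computable inference were established by Berthet and Rigollet (2013), among others. Bruna et al. (2021) and Vafa and Vaikuntanathan (2025) derive hardness of other Gaussian problems from lattice assumptions.

Section 2 recalls the models and their likelihoods. Section 3 treats exceedances, Section 4 the density of spatial maxima, and Section 5 the loss of efficiency. Section 6 discusses scope and open problems.

## 2 Maxima, exceedances, and their likelihoods

Bold symbols denote vectors, and operations and inequalities on vectors are componentwise. We write $\vee$ for the maximum and $|J|$ for the size of a set $J$. Unspecified positive constants $c$ and $C$ may change from line to line.

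### 2.1 Background: Hüsler–Reiss models

Let $\boldsymbol W$ be a centred Gaussian vector in $\mathbb R^d$ with variogram matrix $\Gamma_{ij}=\operatorname{Var}(W_i-W_j)$. We always assume that $(W_j-W_1)_{j\ne1}$ is nonsingular. Put $U_j=W_j-\operatorname{Var}(W_j)/2$. Let $\tau_1>\tau_2>\cdots$ be the points of a Poisson process on $\mathbb R$ with intensity $e^{-x}$, and let $\boldsymbol U_1,\boldsymbol U_2,\ldots$ be independent copies of $\boldsymbol U$, independent of this process. The *episodes* of one year are the points $\tau_k+\boldsymbol U_k$.

The episodes form a Poisson process whose intensity measure $\nu$ depends only on $\Gamma$ (Kabluchko et al., 2009). Adding a constant $x$ to all components multiplies the intensity by $e^x$. The *yearly maximum* is
$$\boldsymbol Z=\bigvee_{k\ge1}(\tau_k+\boldsymbol U_k).$$
It has standard Gumbel margins and distribution function $e^{-V(\boldsymbol z)}$, where $V(\boldsymbol z)=\nu\{\boldsymbol y:\boldsymbol y\nleq\boldsymbol z\}$. This is the distribution of Hüsler and Reiss (1989).

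The *exceedances* are the episodes $\boldsymbol y\nleq\boldsymbol0$, and they follow the associated GP distribution. The *censored exceedances* are the corresponding vectors $\boldsymbol y\vee\boldsymbol0$. On average each component is exceeded once a year, and $V(\boldsymbol0)\le d$.

Let $J$ be a nonempty set of indices, choose $i\in J$, and put $D_j=W_j-W_i-\Gamma_{ij}/2$. Write $\varphi_J$ for the density of $(D_j)_{j\in J\setminus\{i\}}$, with $\varphi_{\{i\}}=1$. The mixed derivative of $-V$ in the variables of $J$ is
$$\omega_J(\boldsymbol z)=e^{-z_i}\,\varphi_J\big((z_j-z_i)_{j\in J\setminus\{i\}}\big)\,
\Pr\big[D_j\le z_j-z_i,\ j\notin J\ \big|\ D_j=z_j-z_i,\ j\in J\big],\tag{2.1}$$
see Wadsworth and Tawn (2014). Differentiating $V(\boldsymbol z+x)=e^{-x}V(\boldsymbol z)$ in $x$ gives
$$V(\boldsymbol z)=\sum_{i=1}^d\omega_{\{i\}}(\boldsymbol z).\tag{2.2}$$

The likelihood of one exceedance is $\omega_J(\boldsymbol z)/V(\boldsymbol0)$. Here $J$ is the set of uncensored components, and $z_j$ is the observed value for $j\in J$ and the censoring level otherwise. The density of the yearly maximum is
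$$g(\boldsymbol z)=e^{-V(\boldsymbol z)}\sum_\pi\prod_{J\in\pi}\omega_J(\boldsymbol z),\tag{2.3}$$
where $\pi$ runs over the partitions of $\{1,\ldots,d\}$. The *occurrence partition* groups the components whose maxima come from the same episode. Given $\boldsymbol Z=\boldsymbol z$, its probabilities are proportional to the terms of (2.3) (Dombry et al., 2013).

### 2.2 Algorithms and tests

Algorithms may be randomized, and their inputs are rational. A quantity *can be approximated in polynomial time* if an algorithm finds it within $\varepsilon$, with probability at least $2/3$, in time polynomial in $1/\varepsilon$ and the length of the input. Taking medians of repeated runs makes the failure probability exponentially small. Continuous data are read, and continuous variables are simulated, to polynomially many binary digits. This changes the probabilities below by exponentially small amounts, which we do not display.

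The *total error* of a test between two distributions is the sum of its two error probabilities. Guessing has total error 1. The *advantage* of a test is the absolute difference between its total error and 1, and is at most the total variation distance. We repeatedly use that shifting a $N(\boldsymbol0,\sigma^2I)$ vector by $\boldsymbol x$ changes its distribution by at most $\|\boldsymbol x\|/\sigma$ in total variation.

## 3 Inference from threshold exceedances

The first step in the program is the following result.

**Theorem 1**

*(i) Given $\Gamma$, $J$ and $\boldsymbol z$, both $\log\omega_J(\boldsymbol z)$ and $\log V(\boldsymbol z)$ can be approximated in polynomial time. Hence so can every GP log-likelihood, censored or not.*

*(ii) Suppose that some test between $\Gamma^0$ and $\Gamma^1$, based on $M$ yearly maxima, has total error $\Delta$. Let $0<\varepsilon<1/3$ and $M'=\lceil M\log(dM/\varepsilon)\rceil$. Then there is a test based on the censored exceedances of $M'$ years with total error at most $\Delta+6\varepsilon$. Its running time is polynomial in $M$, $1/\varepsilon$ and the length of $\Gamma^0,\Gamma^1$.*

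*(iii) In the situation of (ii) there is also a test with polynomial running time which uses $\lceil(dM')^2/\varepsilon\rceil$ yearly maxima and has total error at most $\Delta+7\varepsilon$.*

In words, whatever maxima can distinguish with unlimited computing power, exceedances can distinguish in polynomial time from a record which is longer by a logarithmic factor. Part (iii) bounds the loss which is exhibited in Section 5.

*Proof* (i) By (2.1) and (2.2) it suffices to approximate, with small relative error, an integral $\int_{\boldsymbol x\le\boldsymbol b}e^{-q(\boldsymbol x)}\,d\boldsymbol x$ where $q$ is a strictly convex quadratic with rational coefficients. The minimum $q_*$ on the orthant and a minimizer can be found exactly in polynomial time (Kozlov et al., 1979). Let $F(s)$ be the volume of the convex set $\{\boldsymbol x\le\boldsymbol b:q(\boldsymbol x)\le q_*+s\}$. The integral equals
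$$e^{-q_*}\int_0^\infty e^{-s}F(s)\,ds.$$
By convexity, $F(s)\le F(ts)\le t^dF(s)$ for $t\ge1$. Thus the last integral is determined, up to relative error $O(\varepsilon)$, by the values of $F$ on a geometric grid with ratio $1+\varepsilon/d$ in $[\varepsilon,C(d/\varepsilon)^2]$.

Each of the corresponding sets contains an explicit ball close to the minimizer and is contained in an explicit ball. The logarithms of the radii are polynomially bounded in absolute value. For such sets the algorithm of Dyer et al. (1991) finds the volume with relative error $\varepsilon$ in polynomial time.

(ii) Pool the episodes of $M'$ years and add $\log(M/M')$ to all components. The result is a Poisson process with intensity $M\nu$. Allocating its points at random to $M$ years gives $M$ independent yearly maxima. The censored exceedances determine these maxima, unless one of the $dM$ components is at most $\log(M/M')$. That event has probability at most $dMe^{-M'/M}\le\varepsilon$. Hence some test based on the censored exceedances has total error at most $\Delta+2\varepsilon$, and then so has the likelihood ratio test.

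Up to a factor free of $\Gamma$, the likelihood is $e^{-M'V(\boldsymbol0)}$ times one factor (2.1) for each exceedance. The expected number of factors is at most $dM'$. By (i), the log-likelihood ratio can be found within $\varepsilon$, with probability at least $1-\varepsilon$, in polynomial time. Failure of the computation adds at most $2\varepsilon$ to the total error. Otherwise the decision changes only where the log-ratio lies in $[-\varepsilon,\varepsilon]$, and this adds at most $e^\varepsilon-1\le2\varepsilon$.

(iii) Let $M''$ be the stated number of years and put $u=\log(M''/M')$. After subtraction of $u$, the episodes of these years which exceed $u$ are distributed as the exceedances of $M'$ years. The probability that some year contains two of them is at most $M''(dM'/M'')^2/2\le\varepsilon/2$. Outside this event, their censored versions are exactly the nonzero vectors $(\boldsymbol Z-u)\vee\boldsymbol0$. Now apply (ii). $\square$

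## 4 Densities of spatial maxima

The usual spatial model has $\Gamma_{ij}=\|x_i-x_j\|^\alpha$ for sites $x_i$ in the plane, so that $W$ is a fractional Brownian field.

**Theorem 2** *Fix a rational $\alpha\in[3/2,2)$ and an integer $K\ge1$. The input consists of distinct sites $x_1,\ldots,x_d\in\mathbb Z^2$ and a positive integer $z$, all bounded by a polynomial in $d$. Then it is NP-hard to find a number within $d^K$ of $\log g(z,\ldots,z)$. Under randomized reductions it is also NP-hard to simulate the occurrence partition, given $\boldsymbol Z=(z,\ldots,z)$, with total variation error at most $1/2$.*

Thus, unless all problems in NP have randomized polynomial time algorithms, no general method evaluates this likelihood, even crudely. The proof places the sites so that the dominant terms of (2.3) encode a largest independent set in a graph. Chains of points as carriers of a binary choice are a standard device in geometric complexity, see Fowler et al. (1981).

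*Proof* Finding the size of a largest independent set in a connected planar graph with all degrees equal to 3 is NP-hard (Mohar, 2001). Take such a graph, with $n$ vertices.

*The sites.* Draw the graph without crossings along the lines of the integer grid, with total length polynomial in $n$. This can be done in polynomial time (Tamassia and Tollis, 1989). Cut off the right-angled bends. Near each vertex, use a fixed pattern to make the three edges leave at angles of $120^\circ$. The result is a polygonal drawing in which all angles are at least $120^\circ$, all segments have length at least $c$, and disjoint segments are at least $c$ apart. Enlarge it by a factor $\Lambda$ which is a sufficiently large polynomial in $n$.

Let $\rho=(3/2)^{1/\alpha}$. At each vertex, remove the first $\rho/\sqrt3$ units of the three edges. The three new endpoints, the *corners*, form an equilateral *triangle* with side $\rho$. Note that $\rho/\sqrt3>1/\sqrt2$.

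On each remaining segment, of length $l$ say, place $2\lceil l/2\rceil+1$ equally spaced points, including the endpoints. Move every second interior point sideways, starting with the first, so that consecutive points are exactly 1 apart. The displacement is $O(\Lambda^{-1/2})$. These points are the $d$ sites. Each edge $f$ of the graph has become a chain of an odd number $2k_f+1$ of sites, with corners at its ends.

Call a set of sites *admissible* if it is a singleton, a pair of neighbours on a chain, or a triangle. We claim that, for a constant $c_0>0$,
$$\max_{i,j\in J}\Gamma_{ij}\ge|J|-1+c_0\qquad\text{for every inadmissible }J.\tag{4.1}$$
Let $D$ be the Euclidean diameter of $J$. If $D\ge c\Lambda/2$ then $|J|\le d\le D^{3/2}/2$, because $d$ is at most $\Lambda$ times a fixed polynomial in $n$. If $25\le D<c\Lambda/2$ then $J$ lies on at most three segments, so $|J|\le4D$ while $D^{3/2}\ge5D$.

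For $D<25$, the set $J$ is within $O(\Lambda^{-1/2})$ of one of finitely many configurations with straight segments and unit spacing. It is enough to check that $D^\alpha>|J|-1$ for these.

- Suppose $J$ lies on one segment, or on two segments which meet at a bend. If $|J|=2$ then $D\ge\sqrt3$. If $|J|\ge3$ then $D\ge\frac{\sqrt3}{2}(|J|-1)$, and so $D^{3/2}>1.13(|J|-1)$.
- Suppose $J$ consists of two corners of a triangle. Then $D^\alpha=3/2$.
- Otherwise $J$ meets at least two arms at a vertex and contains a site which is not a corner. Sites on different arms, at distances $u_1,u_2$ from the vertex, have squared distance $u_1^2+u_1u_2+u_2^2\ge\frac34(u_1+u_2)^2$. Taking $u_1=1+1/\sqrt2$ and $u_2=1/\sqrt2$ gives $D^2>4.62$ and $D^{3/2}>3.1$, which settles $|J|\le4$. If $|J|\ge5$, the two fullest arms hold $s\ge\max(4,2|J|/3)$ sites of $J$, and $D\ge\frac{\sqrt3}{2}(s-2+\sqrt2)$. The $3/2$-th power of this bound exceeds $5.08$ at $s=4$ and has derivative greater than 2 for $s\ge4$. Hence $D^{3/2}>3s/2-1\ge|J|-1$.

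This proves (4.1).

*Admissible partitions.* Consider partitions into admissible sets which use the triangles of exactly the vertices in a set $S$. The chain $f$ then has room for $k_f$ disjoint pairs, except that it has room for only $k_f-1$ if both ends of $f$ are in $S$. Write $E(S)$ for the number of edges inside $S$, and $I$ for the complement of $S$. As all degrees are 3, we have $E(S)=3n/2-3|I|+E(I)$. The largest possible value of $d-|\pi|$ is therefore
$$2|S|+\sum_fk_f-E(S)=\frac n2+\sum_fk_f+|I|-E(I).$$
The maximum of $|I|-E(I)$ is the size of a largest independent set, as is seen by deleting one endpoint of each edge inside $I$. Thus it is NP-hard to find the smallest number $p_*$ of sets in an admissible partition.

*The terms of the density.* Regard the $W_i$, $i\in J$, as points in $L^2$, and let $R_J$ be their circumradius. Put
$$\kappa(J)=R_J^2/2-(|J|-1)/8.$$
Singletons, neighbouring pairs and triangles have $R_J^2=0$, $1/4$ and $1/2$, so $\kappa(J)=0$ for admissible sets. Since $R_J^2\ge\max_{i,j\in J}\Gamma_{ij}/4$, (4.1) gives $\kappa(J)\ge c_0/8$ for all other sets.

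Let $b=d^{K+5}$ and move each site by $O(1/b)$ to a point of $b^{-1}\mathbb Z^2$. Now $\kappa(J)=O(1/b)$ for admissible sets and $\kappa(J)\ge c_0/9$ for the others. The input of the theorem consists of these sites multiplied by $b$, which multiplies $\Gamma$ by $L=b^\alpha$, and of an integer $z$ within 1 of $L(1/8+d^{-2})$. We keep the notation $\Gamma$, $R_J$ and $\kappa$ for the quantities before multiplication.

The Gaussian density in (2.1) is evaluated at zero, where its exponent is $-LR_J^2/2$. The conditional variance of a fractional Brownian field at a point, given its values at all distances at least $t$, is at least $ct^\alpha$ (Pitt, 1978). So the successive conditional variances in $\varphi_J$ are at least $cL\ge1$, and
$$\omega_J(z,\ldots,z)\le e^{-z-LR_J^2/2}\qquad\text{for all }J.\tag{4.2}$$

If $J$ is admissible, its circumcentre is a convex combination $\sum_{i\in J}\mu_iW_i$ with nearly equal weights. For $j\notin J$, the conditional mean of $D_j$ in (2.1) is then
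$$L\Big(R_J^2-\tfrac12\sum_{i\in J}\mu_i\Gamma_{ij}\Big)\le-L/5.$$
Here we used that $\Gamma_{ij}\ge1-o(1)$ for all $i\ne j$, and that for a triangle two of the three $\Gamma_{ij}$ exceed 3. The conditional variance is at most $L\max\Gamma_{ij}\le4d^2L$. By Chebyshev's inequality and a union bound, the probability in (2.1) is at least $1/2$. Hence
$$\omega_J(z,\ldots,z)\ge cL^{-1}e^{-z-LR_J^2/2}\qquad\text{for admissible }J.\tag{4.3}$$

For every partition $\pi$,
$$\frac1L\sum_{J\in\pi}\big(z+LR_J^2/2\big)=\frac d8+\frac{|\pi|}{d^2}+\sum_{J\in\pi}\kappa(J)+O(d/L).$$
This equals $d/8+p_*/d^2+o(d^{-2})$ for the smallest admissible partitions. For all other partitions it is larger by at least $d^{-2}/2$. There are at most $d^d$ partitions, and $V(z,\ldots,z)\le de^{-z}\le1$. So (4.2) and (4.3) give
$$-L^{-1}\log g(z,\ldots,z)=d/8+p_*/d^2+o(d^{-2}).$$
Since $d^K/L=o(d^{-2})$, an approximation within $d^K$ determines $p_*$. The same bounds show that the occurrence partition has exactly $p_*$ sets with conditional probability at least $1-(CdL)^de^{-L/(2d^2)}$, which tends to 1. A simulation with error at most $1/2$ therefore returns a smallest admissible partition with probability at least $1/3$. $\square$

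The number of terms in (2.3) is not by itself the cause of the difficulty. The process of Brown and Resnick (1977) shows this.

**Proposition 3** *If $x_1<\cdots<x_d$ are points on the line and $\Gamma_{ij}=|x_i-x_j|$, then $\log\{g(\boldsymbol z)e^{V(\boldsymbol z)}\}$ can be approximated in polynomial time. So can $\log g(\boldsymbol z)$ when $\max_je^{-z_j}$ is polynomially bounded.*

For data from the model the last condition is harmless, since each $e^{-Z_j}$ is standard exponential.

*Proof* Start two independent Brownian motions with drift $-1/2$ at height $z_i$ at the site $x_i$, one running left and one running right. Let $a_i$ be $e^{-z_i}$ times the probability that the left one is below $z_j$ at all sites $j<i$. Let $b_i$ be the probability that the right one is below $z_j$ at all sites $j>i$. For $i<j$, let $P_{ij}$ be the density at $z_j$ of the right one at $x_j$, on the event that it is below $\boldsymbol z$ at the sites in between. Put $P_{ij}=0$ for $i\ge j$.

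By (2.1) and the Markov property, for $J=\{i_1<\cdots<i_k\}$,
$$\omega_J(\boldsymbol z)=a_{i_1}P_{i_1i_2}\cdots P_{i_{k-1}i_k}b_{i_k}.$$
Let $A_m$ have $m$ rows equal to $(a_j)$, and let $B_m$ have $m$ columns equal to $(b_i)$. Then
$$g(\boldsymbol z)e^{V(\boldsymbol z)}=\sum_{m=1}^d\frac1{(m!)^2}\operatorname{per}\begin{pmatrix}P&B_m\\A_m&0\end{pmatrix},$$
where per is the permanent. Indeed, a nonzero term links sites to their successors and labels the $m$ first and the $m$ last sites. So each partition into $m$ sets occurs $(m!)^2$ times.

The entries can be found with relative error $O(\varepsilon/d)$ as in Theorem 1(i). By solving the assignment problem for their logarithms, we can rescale rows and columns so that all entries are at most 1 and some term equals 1. Rounding to polynomially many digits is then harmless. Permanents of nonnegative matrices can be found with relative error $\varepsilon$ in polynomial time (Jerrum et al., 2004). Finally, $V(\boldsymbol z)\le\sum_je^{-z_j}$, so under the last condition Theorem 1(i) gives $V(\boldsymbol z)$ with small additive error. $\square$

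## 5 Efficiency of computable inference from maxima

Theorem 2 concerns unusual data, and only methods which evaluate the likelihood or simulate the partition. This section removes both restrictions. We use the following standard assumption, known as hardness of learning with errors.

**Condition 4** *Let $p\to\infty$. Let the prime $Q\ge p^2$ and the integer $N$ be polynomially bounded and computable in time polynomial in $p$. Let the matrix $A\in\mathbb Z_Q^{p\times N}$ and the row vector $\boldsymbol t\in\mathbb Z_Q^p$ be uniform. Let $\boldsymbol e$ consist of $N$ centred normal variables with standard deviation $p$, rounded to integers. All these are independent. Then the advantage of any polynomial time test between $(A,\boldsymbol tA+\boldsymbol e\bmod Q)$ and a uniformly distributed pair decreases faster than every power of $p$.*

Regev (2009) showed that an efficient algorithm for this problem would give an efficient quantum algorithm for approximating the length of the shortest vector of an arbitrary lattice within a polynomial factor.

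**Theorem 5** *Let $\varepsilon>0$. For an infinite sequence of dimensions $d$ there are explicit variogram matrices $\Gamma^0$ and $\Gamma^1$ such that the following hold as $d\to\infty$.*

*(i) The likelihood ratio test based on one yearly maximum has total error tending to 0.*

*(ii) A polynomial time test based on the censored exceedances of $\lceil2\log d\rceil$ years has total error tending to 0.*

*(iii) Under Condition 4, every polynomial time test based on at most $d^{1-\varepsilon}$ independent yearly maxima has total error tending to 1.*

*The entries of $\Gamma^0$ and $\Gamma^1$ are rational. Their numerators and denominators, and the condition numbers of the underlying Gaussian vectors, are bounded by a polynomial in $d$.*

In words, one maximum identifies the model, but with almost $d$ maxima no feasible method does better than guessing. The test is allowed to know both matrices. An estimator for a family which contains the two models yields a test, so the bound also applies to estimation. It covers composite likelihoods, Markov chain methods and simulation-trained estimators alike, as long as their total running time is polynomial.

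By Theorem 1(iii), the exponent $1-\varepsilon$ cannot be replaced by any number greater than 2. It also follows from (i) and (iii) that no polynomial time algorithm finds both log-likelihoods within 1, with probability $2/3$, for data drawn from either of the two models.

### 5.1 The two models

Fix an odd integer $\beta\ge5$ and let $n=p^2\to\infty$. Put
$$a=\frac{\beta^2-5}{2},\qquad v=\lceil\beta^2\log n\rceil,\qquad m=n^{(\beta+3)^2/2+2},\qquad r=\lfloor n/24\rfloor,$$
$$\eta=n^{-a-2},\qquad\delta_0=n^{-3a-3},\qquad\delta_1=\delta_0\,n^{-3}m^{-25}.$$
The components are indexed by $(0,l)$ and $(i,j,l)$, where $1\le i\le n$, $1\le j\le m$ and $0\le l\le r$. We call $i$ a *group* and $(i,j)$ a *replicate*. Let all the variables $\xi_{il}$, $N_i$, $N_{ij}$, $N_{ijl}$ and $N'_l$ be independent standard normal, and define, for $l\ge1$,
$$\begin{aligned}
W_{00}&=0,&W_{0l}&=\eta\Big(\sum_{i=1}^n\xi_{il}+\delta N'_l\Big),\\
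W_{ij0}&=\sqrt v\,(N_i+N_{ij}),\qquad&W_{ijl}&=W_{ij0}+\eta\,(\xi_{il}+\delta_1N_{ijl}).
\end{aligned}\tag{5.1}$$
The choices $\delta=\delta_0$ and $\delta=\delta_1$ give $\Gamma^0$ and $\Gamma^1$.

The dimension is $d=(r+1)(nm+1)\le n^{(\beta+3)^2/2+4}$. We take $\beta$ so large that $d^{1-\varepsilon}\le n^{a-1}$. The linear map from the variables $(N'_l,N_{ij},N_{ijl})$ to the components other than $W_{00}$ is triangular, and its inverse has polynomially bounded entries. The other variables only add to the covariance. This gives the last sentence of the theorem.

The intuition is as follows. An episode has a *signature* $\boldsymbol\xi_i=(\xi_{i1},\ldots,\xi_{ir})$ in each group. The maxima of a group display the signatures of many episodes, without saying which belongs to which. The components $(0,l)$ display the sum of the signatures of the first episode, with noise of size $\delta$. To measure this noise one must pick the right signature in every group.

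The next lemma, proved in the Appendix, says that there is no efficient way around this search. Let $n'=\lfloor n/3\rfloor$. Let $\Xi$ be an $r\times nn'$ matrix of independent standard normal variables, whose columns form $n'$ batches of size $n$. Let $\boldsymbol s$ be the zero–one vector which selects one column from each batch, uniformly and independently. Let $\boldsymbol N'$ be an independent standard normal vector in $\mathbb R^r$.

**Lemma 6** *Under Condition 4, every polynomial time test between $(\Xi,\Xi\boldsymbol s+\delta_0\boldsymbol N')$ and $(\Xi,\Xi\boldsymbol s+\delta_1\boldsymbol N')$ has advantage $O(n^{-a})$.*

### 5.2 Proof of Theorem 5

*A simplification.* Define $\tilde{\boldsymbol Z}$ like $\boldsymbol Z$, with two changes. At the components $(0,l)$ only the first episode is used. At the other components, episodes with $\tau_k<-C\log n$ are discarded. For a large enough constant $C$, in both models,
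$$\Pr[\tilde{\boldsymbol Z}\ne\boldsymbol Z]=O(n^{-a}).\tag{5.2}$$

To see this, note that the first episode attains the maximum at $(0,0)$. Let $U,U'$ be independent copies of $U_{0l}$, and put $\psi(u)=\operatorname E[1\vee e^{U'-u}]$. By the Mecke formula, as in Dombry et al. (2018), the same episode attains the maximum at $(0,l)$ with probability
$$\operatorname E\int e^{-x}\exp\{-e^{-x}\psi(U)\}\,dx=\operatorname E\frac1{\psi(U)}\ge\frac1{\operatorname E\psi(U)}=1-O(\eta\sqrt n).$$
Summing the exceptional probabilities over $l$ gives $O(n^{-a})$.

Next, all components of $\boldsymbol Z$ exceed $-\log n$, except with probability at most $de^{-n}$. Consider a component whose generator $U$ has variance $w$, where $w\le2v+1$. The expected number of discarded episodes which exceed $-\log n$ there is at most
$$n\operatorname E\big[e^U;\,U>(C-1)\log n\big]=n\Pr\big[N(w/2,w)>(C-1)\log n\big].$$
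Since $w=O(\log n)$, this is at most $n^{-a}/d$ when $C$ is large. This proves (5.2).

*Proof of (i).* Define vectors $\hat{\boldsymbol\xi}_{ij}$ and $\hat{\boldsymbol T}$ in $\mathbb R^r$ by
$$\hat\xi_{ijl}=\frac{Z_{ijl}-Z_{ij0}}\eta+\frac{\eta(1+\delta_1^2)}2,\qquad
\hat T_l=\frac{Z_{0l}-Z_{00}}\eta+\frac{\eta(n+\delta_1^2)}2.$$
Decide for $\Gamma^1$ if there are $j_1,\ldots,j_n$ such that
$$\Big\|\hat{\boldsymbol T}-\sum_{i=1}^n\hat{\boldsymbol\xi}_{ij_i}\Big\|_\infty\le2n^2\delta_1.\tag{5.3}$$
The likelihood ratio test minimizes the total error, so it suffices to show that this test has total error tending to 0.

Under $\Gamma^0$, replace $\boldsymbol Z$ by $\tilde{\boldsymbol Z}$. The vector in (5.3) is then $\delta_0\boldsymbol N'$ plus a term independent of $\boldsymbol N'$, where $\boldsymbol N'$ belongs to the first episode. Since $25r\ge n$ for large $n$, the probability that (5.3) holds for some choice of indices is at most
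$$m^n\,(4n^2\delta_1/\delta_0)^r\le(4/n)^r\to0.$$

Under $\Gamma^1$, call a replicate *low* if the episodes $k\ge2$ stay below $3\log n$ at all its $r+1$ components. The margins are standard Gumbel, so a replicate fails to be low with probability at most $n^{-2}$. By Markov's inequality, with probability $1-O(1/n)$ at least half of the replicates in every group are low. With probability tending to 1, the first episode also has $\tau_1\ge-\log n$ and $N_i\ge-2\sqrt{\log n}$ for all $i$, and all its variables $\xi_{il},N_{ijl},N'_l$ are bounded by $n$ in absolute value.

The variables $N_{ij}$ of the first episode are independent of these events. For large $n$, each exceeds $\sqrt v+3\sqrt{\log n}$ with probability at least $n/m$. Hence, except with probability at most $ne^{-n/2}$, this happens in some low replicate $j_i$ of every group $i$. At all components of that replicate, the first episode has a value of at least
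$$\tau_1+\sqrt v\,(N_i+N_{ij_i})-v-1\ \ge\ \sqrt{v\log n}-\log n-1\ >\ 3\log n.$$
It therefore attains all these maxima, and $\hat\xi_{ij_il}=\xi_{il}+\delta_1N_{ij_il}$. By (5.2) we may also assume that $\hat T_l=\sum_i\xi_{il}+\delta_1N'_l$. The left-hand side of (5.3) is then at most $(n+1)n\delta_1$, which proves (i).

*Proof of (ii).* Combine (i) with Theorem 1(ii), taking $M=1$ and $1/d$ in place of $\varepsilon$.

*Proof of (iii).* We describe a polynomial time simulator which knows neither $\delta$ nor $\boldsymbol s$. It turns a pair $(\Xi,\Xi\boldsymbol s+\delta\boldsymbol N')$ into a vector whose distribution is within $O(n^{-a})$ of that of $\boldsymbol Z$ in total variation.

First draw the points $\tau_k\ge-C\log n$, with $C>\beta^2+2$ large enough for (5.2). Their expected number is $n^C$. Except with probability $O(n^{-a})$, we have $-\log n\le\tau_1\le a\log n$. Call an episode $k\ge2$ a *rival* if $\tau_k\ge\tau_1-v$. Given $\tau_1$, the number of rivals is Poisson with mean
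$$e^{-\tau_1}(e^v-1)\ge\tfrac12n^{5/2}e^{v/2}.$$
So there are at least $n^2e^{v/2}$ rivals, except with exponentially small probability.

The *level* of episode $k$ in group $i$ is $\tau_k+\sqrt v\,N_i$, computed with that episode's $N_i$. It has distribution $N(\tau_k,v)$. Let $\mu$ be $N(\tau_1,v)$ conditioned on $(-\infty,\tau_1]$. On this half-line, the ratio of the $N(\tau_k,v)$ density to the $N(\tau_1,v)$ density is at least $e^{-(\tau_1-\tau_k)^2/(2v)}$. Hence, as measures,
$$N(\tau_1,v)\ge\tfrac12\mu,\qquad N(\tau_k,v)\ge\tfrac12e^{-v/2}\mu\quad\text{for every rival }k.$$

We may therefore generate the levels as follows, independently in each group. Mark the first episode with probability $1/2$ and each rival with probability $e^{-v/2}/2$, independently. Marked episodes get levels from $\mu$. The others get levels from the remaining part of their distribution.

Call a group *good* if the first episode and at least $n-1$ rivals are marked in it. The expected number of marked rivals in a group is at least $n^2/2$. So, except with exponentially small probability, there are at least $n'$ good groups. Select the first $n'$ of them. In each, select the first episode and the first $n-1$ marked rivals.

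By (5.1), the values of an episode in group $i$ are a function of its *record* in that group. The record consists of the level, the signature $\boldsymbol\xi_i$, and the variables $N_{ij}$ and $N_{ijl}$. Given the points $\tau_k$ and the marks, all records are independent, and the $n$ selected records in a selected group are identically distributed. The maxima of the group are symmetric functions of these $n$ records. Consequently the distribution of $\tilde{\boldsymbol Z}$ is unchanged if, in each selected group, we first draw $n$ records and then assign a uniformly chosen one to the first episode.

The simulator uses the $n'$ batches of $\Xi$ as the signatures in these records, and draws everything else itself. The unknown vector $\boldsymbol s$ plays the role of the uniform assignment. The components $\tilde Z_{ijl}$ can be computed without knowing $\boldsymbol s$. The remaining components are $\tilde Z_{00}=\tau_1$ and
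$$\tilde Z_{0l}=\tau_1+\eta\Big\{(\Xi\boldsymbol s+\delta\boldsymbol N')_l+\sum_{i\text{ not selected}}\xi_{il}\Big\}-\frac{\eta^2(n+\delta^2)}2,$$
where the sum uses the signatures of the first episode. The simulator knows all terms here except $\eta^2\delta^2/2$, which it omits. The omission amounts to shifting each $N'_l$ by $\eta\delta/2$, and costs $O(n^{-a})$ in total variation. On the exceptional events the simulator returns $\boldsymbol0$. By (5.2), it has the stated accuracy.

Now suppose that a polynomial time test based on $M\le n^{a-1}$ maxima has advantage $\Delta$. On $M$ independent outputs of the simulator its advantage is at least $\Delta-O(Mn^{-a})$. Given a pair from Lemma 6, choose $h$ uniformly in $\{1,\ldots,M\}$. Simulate observation $h$ from the given pair, the earlier observations from fresh pairs with $\delta=\delta_0$, and the later ones from fresh pairs with $\delta=\delta_1$. Then apply the test. The differences of the acceptance probabilities telescope in $h$, so this procedure has advantage at least $\{\Delta-O(Mn^{-a})\}/M$. Lemma 6 gives $\Delta=O(Mn^{-a})=O(1/n)$. $\square$

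## 6 Conclusion

For Hüsler–Reiss models, the computational difference between maxima and exceedances belongs to the inference problems themselves. With exceedances, likelihoods and optimal tests can be approximated in polynomial time. With maxima, the likelihood is NP-hard to approximate, and under Condition 4 the restriction to polynomial time can multiply the required length of record by $d^{1-\varepsilon}$. The difficulty comes from discarding the information on which values occurred together. This gives a reason to keep that information when it is available.

The results concern the exact limit models, so the bias from finite thresholds or block lengths is not treated. The models in Section 5 were built for the purpose. They rule out a generally efficient method for maxima, but particular families may still admit one, as Proposition 3 illustrates.

Three questions remain open. The first is whether Theorem 2 holds for $\alpha<3/2$. The second is whether planar models with power variograms are also hard on their own typical data. The third is the exact exponent of the largest possible loss, which under Condition 4 lies between 1 and 2.

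## Appendix

*Proof of Lemma 6* The argument combines two known ideas. One is to replace a random matrix by an indistinguishable one which loses information about $\boldsymbol s$ (Goldwasser et al., 2010). The other is the rank-one perturbation used for subset sums by Impagliazzo and Naor (1996) and Micciancio and Mol (2011).

*Reduction to integers.* Let $Q$ be the smallest prime above $n^{a+1}/\delta_1$, which is polynomially bounded, and let $\sigma=nQ$. Put
$$X=\lfloor\sigma\Xi\rfloor,\qquad\boldsymbol y=\big\lfloor\sigma(\delta_0^2-\delta_1^2)^{1/2}\boldsymbol N''\big\rfloor,$$
where $\boldsymbol N''$ is a further independent standard normal vector in $\mathbb R^r$.

Given a pair $(X,\boldsymbol u)$, draw $\Xi$ from its conditional distribution given $X$ and return $(\Xi,\boldsymbol u/\sigma+\delta_1\boldsymbol N')$. For $\boldsymbol u=X\boldsymbol s$ this gives the pair of the lemma with noise $\delta_1$, and for $\boldsymbol u=X\boldsymbol s+\boldsymbol y$ the pair with noise $\delta_0$. In both cases rounding causes a total variation error of at most $\sqrt r(n+1)/(\sigma\delta_1)=O(n^{-a})$. It therefore suffices to bound the advantage between $(X,X\boldsymbol s)$ and $(X,X\boldsymbol s+\boldsymbol y)$.

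*A rank-one perturbation.* Let $q=n^{2a+1}$ and let $\boldsymbol w$ be uniform on $\{0,\ldots,q-1\}^{nn'}$, independent of everything else. For $b\in\{0,1\}$ put
$$F_b(X)=\big(X+\boldsymbol y\boldsymbol w^\top,\ X\boldsymbol s+(\boldsymbol w^\top\boldsymbol s+b)\,\boldsymbol y\big).$$
The second entry is the first entry times $\boldsymbol s$, plus $b\boldsymbol y$. The first entry equals $\lfloor\sigma\Xi+\boldsymbol y\boldsymbol w^\top\rfloor$. Conditioning on $\boldsymbol y$, $\boldsymbol w$ and $\boldsymbol s$, we see that the total variation distance between $F_b(X)$ and $(X,X\boldsymbol s+b\boldsymbol y)$ is at most
$$\operatorname E\big[\|\boldsymbol y\|\,\|\boldsymbol w\|\big]/\sigma\le2\sqrt r\,\delta_0\,qn=O(n^{-a}).$$
It remains to bound the advantage between $F_0(X)$ and $F_1(X)$.

*A matrix which loses information.* A normal variable with standard deviation $n$, reduced modulo 1, has density $1+O(e^{-n^2})$. Hence $X\bmod Q$ is exponentially close to uniform. Also, except with exponentially small probability, the entries of $X$ are bounded by $n^2Q$ in absolute value. So, up to an exponentially small error, $X$ can be generated by drawing a uniform matrix modulo $Q$ and then *lifting* it. To lift is to draw each entry from its conditional distribution given its residue and given this bound. There are $O(n^2)$ possibilities for each entry, so lifting takes polynomial time.

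Let $X^*$ be the lift of $SA+E\bmod Q$. Here $S\in\mathbb Z_Q^{r\times p}$ and $A\in\mathbb Z_Q^{p\times nn'}$ are uniform, and the rows of $E$ are independent copies of the vector $\boldsymbol e$ in Condition 4. Applying the condition to one row at a time shows that every polynomial time test between $X$ and $X^*$ has advantage $O(n^{-a})$. The same then holds between $F_b(X)$ and $F_b(X^*)$. The proof is completed by showing that $F_0(X^*)$ and $F_1(X^*)$ are within $O(n^{-a})$ in total variation.

Except with exponentially small probability, the entries of $E$ are bounded by $n$ in absolute value. Fix such $S,A,E$ and $X^*$. The vector $X^*\boldsymbol s$ is determined by $A\boldsymbol s\bmod Q$, $E\boldsymbol s$ and $\lfloor X^*\boldsymbol s/Q\rfloor$. Thus it takes at most
$$Q^p(2n^2+1)^r(2n^3+1)^r\le Q^pn^{6r}$$
values, whereas $\boldsymbol s$ is uniform on $n^{n'}$ values. Let $\boldsymbol s'$ be a conditionally independent copy of $\boldsymbol s$ given $X^*\boldsymbol s$. The probability that $\boldsymbol s'=\boldsymbol s$ is the ratio of the two numbers of values. Since $p=\sqrt n$ and $6r\le n/4$, for large $n$,
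$$\Pr[\boldsymbol s'=\boldsymbol s]\le Q^pn^{6r-n'}\le2^{-n}.$$

*The unit shift.* Let $f(j)=\Pr[\boldsymbol w^\top\boldsymbol s=j\mid X^*\boldsymbol s,\boldsymbol w]$, and put $Y=\boldsymbol w^\top(\boldsymbol s-\boldsymbol s')$. Expanding the square gives
$$\operatorname E\sum_j\{f(j)-f(j-1)\}^2=2\Pr[Y=0]-\Pr[Y=1]-\Pr[Y=-1].$$
If $\boldsymbol s\ne\boldsymbol s'$ then $\boldsymbol s-\boldsymbol s'$ has an entry $+1$ and an entry $-1$. In that case $Y$ is the difference of two independent uniform variables on $\{0,\ldots,q-1\}$, plus an independent term. The difference has probabilities $(q-|j|)_+/q^2$, so consecutive probabilities of $Y$ differ by at most $q^{-2}$. The right-hand side is therefore at most $2^{1-n}+2q^{-2}$.

The sum has at most $nq$ nonzero terms. By the Cauchy–Schwarz inequality,
$$\operatorname E\sum_j|f(j)-f(j-1)|\le\big\{nq\,(2^{1-n}+2q^{-2})\big\}^{1/2}=O(n^{-a}).$$
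Hence the distributions of $(X^*,X^*\boldsymbol s,\boldsymbol w,\boldsymbol w^\top\boldsymbol s+b)$ for $b=0$ and $b=1$ are within $O(n^{-a})$ in total variation. Both $F_0(X^*)$ and $F_1(X^*)$ are obtained by applying the same function to this quadruple and to the independent vector $\boldsymbol y$. This proves the lemma. $\square$
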